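\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bc}{\mathbf C}
\newcommand{\br}{\mathbf R}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\wick}{\mathrm{Wick}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\begin{document}

\title[Solvability and Subellipticity]
{Short Proofs of the Solvability and Subellipticity\\
of Quasi-Symmetrizable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
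\maketitle

\section{Introduction}

In this paper we give short proofs of two theorems of
Dencker~\cite{de:sub} on $N\times N$ systems $P\in\Psi^m_{cl}(X)$ of
classical pseudodifferential operators on a $C^\infty$ manifold~$X$.
The first one concerns the equation $Pu=f$. Let
$K\subset T^*X\setminus0$ be a compactly based cone, that is, a cone
with compact intersection with $\{|\xi|=1\}$. As in
\cite[Definition~26.4.3]{ho}, we call $P$ locally solvable at $K$ if
there is an $s$ such that for every $f\in H^{loc}_{(s)}(X,\bc^N)$ some
$u\in\mathcal D'(X,\bc^N)$ satisfies
\begin{equation}\label{solv}
K\cap\wf(Pu-f)=\emptyset .
\end{equation}
It has been known since Lewy's example~\cite{lewy} that this can fail.
For scalar operators of principal type, local solvability is governed by
condition~($\Psi$) of Nirenberg and Treves~\cite{nt}, see~\cite{de:NT}.
The same holds for systems of principal type with constant
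characteristics~\cite{de:sys}.

The main result of~\cite{de:sub}, Theorem~2.17 there, allows the
multiplicities to vary. It states that {\em quasi-symmetrizable} systems
are solvable. Dencker first shows that this class is invariant under
adjoints and multiplication by invertible systems. He then estimates
$P^*$, using an exponential weight and two applications of the sharp
G\aa rding inequality. Finally he removes the weight, and deduces
existence from an a priori estimate with a compact remainder.

We keep the weight and one application of the sharp G\aa rding
inequality, and dispense with the other steps. The point is that, up to
elliptic factors, $P$ agrees near $K$ with an operator $L$ for which
\begin{equation}\label{diss}
\im(Lv,v)\ge\mn v^2
\end{equation}
with no remainder. Such an operator is surjective, so the solution is
obtained at once, see Theorem~\ref{solvthm}. Exponential weights in
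commutator arguments go back to H\"ormander~\cite{ho:ens}, and
Kawamura~\cite{ka} has recently used them to propagate singularities for
systems under similar hypotheses. The term we add away from $K$ is a
complex absorbing operator, as in~\cite{va}.

The second theorem, \cite[Theorem~3.21]{de:sub}, states that systems of
{\em finite type} $\mu$ are subelliptic with a loss of $1/(\mu+1)$
derivatives. Its proof in~\cite{de:sub} is a reduction to
\cite[Proposition~6.1]{de:ps}, which carries the difficulty. The scalar
case is treated in \cite[Proposition~27.3.1]{ho} and~\cite{dsz}, and by a
semigroup method in~\cite{sj}. We shall prove the theorem from the
beginning, see Theorem~\ref{subthm}. For a symbol $\tau\id_N+iF$ with
$F\ge0$, the wave packet transform $U$ of $u$ has a {\em scalar} density
$|U|^2$, and Lemma~\ref{denslem} bounds the $L^1$ norm of $H_\tau|U|^2$.
What remains is the fundamental theorem of calculus on each
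bicharacteristic. No Fourier integral operators, multipliers or exotic
symbol classes are needed. The use of wave packets and the Wick
quantization for estimates of this kind is due to Lerner,
see~\cite{le:semi,le:book}, and the splitting according to the sublevel
sets of $F$ is the one behind Dencker's definition of finite type.

Our algebraic preparations follow ideas in~\cite{de:ps,de:sub}, but no
result from these papers is assumed. We use only the standard calculus,
the sharp G\aa rding inequality and the basic properties of the Wick
quantization.

\section{Solvability of Systems}

All operators are properly supported, and $p$ is the homogeneous
principal symbol of~$P$. We write $\w{\cdot,\cdot}$ and $|\cdot|$ for the
scalar product and norm in $\bc^N$, and $(\cdot,\cdot)$ and $\mn\cdot$ for
those in $L^2$. For matrices and operators we put $\re A=(A+A^*)/2$ and
$\im A=(A-A^*)/2i$. The Hamilton vector field of $T$ is
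$H_T=\partial_\xi T\cdot\partial_x-\partial_xT\cdot\partial_\xi$.

\begin{defn}[\cite{de:ps,de:sub}]\label{qsdef}
The symbol $p$ is {\em quasi-symmetrizable} in $\Omega$ with respect to
the real vector field $V$ if there are a $C^\infty$ matrix $M$ and
constants $c,C>0$ such that
\begin{align}
\re\w{M(Vp)v,v}&\ge c|v|^2-C|pv|^2,\label{qs1}\\
\im\w{Mpv,v}&\ge-C|pv|^2\label{qs2}
\end{align}
in $\Omega$ for all $v\in\bc^N$. For the operator $P$ this is required at
the points of $\Omega$ where $|\xi|=1$.
\end{defn}

\begin{lem}\label{symlem}
If \eqref{qs1}--\eqref{qs2} hold, then $M_1=M+i(C+1)p^*$ is invertible,
$\im M_1p\ge p^*p$, and $\re\w{M_1(Vp)v,v}\ge c|v|^2$ for $v\in\ker p$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{qs2}. The second follows from
\eqref{qs1}, since $\w{p^*(Vp)v,v}=0$ when $pv=0$. If $M_1^*v=0$, then
the first inequality gives $pv=0$, and the second then gives $v=0$.
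\end{proof}

We shall take $V=H_T$, where $T\in C^\infty(T^*X\setminus0)$ is real and
\begin{equation}\label{weight}
T=T_0+\kappa\log|\xi|,\qquad\kappa\in\br,\quad
T_0\text{ homogeneous of degree }0.
\end{equation}
In~\cite{de:sub} the function $T$ is taken homogeneous of degree $0$ at
the beginning of the proof, which is the case $\kappa=0$. Some convention
of this kind is necessary, see Example~\ref{homex}. The logarithm is
included in order to reach all directions $V$ in
Corollary~\ref{loccor}.

\begin{thm}\label{solvthm}
Let $P\in\Psi^m_{cl}(X)$ be an $N\times N$ system which is
quasi-symmetrizable with respect to $H_T$ in a neighborhood of the
compactly based cone $K$, with $T$ as in~\eqref{weight}. Then $P$ is
locally solvable at~$K$. More precisely, there is an $s$ such that
\eqref{solv} has a solution $u\in H^{loc}_{(s+m-1)}$ for every
$f\in H^{loc}_{(s)}$. When $\kappa=0$ this holds for every $s\in\br$.
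\end{thm}

\begin{cor}\label{loccor}
If $P$ is quasi-symmetrizable near $w_0\in T^*X\setminus0$ with respect
to some real vector field $V$, then $P$ is locally solvable at the ray
through $w_0$.
\end{cor}

Indeed, we may assume that $|\xi|=1$ at $w_0$. A function of the
form~\eqref{weight} can have any differential there, so we can arrange
that $H_T=V$ at $w_0$. Then \eqref{qs1} holds near $w_0$ for $H_T$, with
$c/2$ in place of $c$.

\begin{exe}\label{homex}
Let $P=D_t+x\cos t\,D_x$ on $(\br/2\pi\mathbf Z)\times\br$, and let
$K=\{x=\tau=0,\ \xi>0\}$. For the inhomogeneous function
$T=(\xi-1)\cos t+\frac14\sin2t$ we have $H_Tp=\frac12$ on $K$ when
$\xi=1$. Thus Definition~\ref{qsdef} is satisfied near $K$ with $M=1$.
But $P=D_t$ in the coordinates $t$ and $y=xe^{-\sin t}$. If $f=f(y)$,
then integration in $t$ shows that \eqref{solv} implies
$(0,1)\notin\wf(f)$. This fails for $f=|y|^{2k+1}$ for every $k$, so $P$
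is not solvable at $K$.
\end{exe}

The proof uses two standard facts about systems on a compact manifold.
The first is the sharp G\aa rding inequality, see~\cite{ln} or
\cite[Theorem~18.6.14]{ho}: if $Q\in\Psi^1_{cl}$ has principal symbol $q$
with $\im q\ge0$, then $\im Q\ge-C_0$ on $C^\infty$ for some constant
$C_0$. The second is that $A=A^*\in\Psi^0_{cl}$ with positive definite
principal symbol $a$ is equal to $S^*S$ modulo $\Psi^{-\infty}$ for some
$S\in\Psi^0_{cl}$. (Start from the symbol $a^{1/2}$, remove an error with
principal symbol $b$ by adding $a^{-1/2}b/2$, and sum asymptotically.)

\begin{proof}[Proof of Theorem~\ref{solvthm}]
Only a neighborhood of the projection of $K$ is involved, and it can be
embedded in a compact manifold without boundary. After cutting off $P$,
$f$ and $T_0$ we may therefore assume that $X$ is compact.

Replace $M$ by the matrix in Lemma~\ref{symlem}, multiply it by a
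non-negative cutoff function equal to $1$ near $K$, and extend it from
$|\xi|=1$ to be homogeneous of degree $1-m$. Then $q=Mp$ is homogeneous of
degree~$1$, $\im q\ge0$ everywhere, and $M$ is invertible on~$K$. For
$v\in\ker p$ we have $(H_Tq)v=M(H_Tp)v$, so $\re H_Tq$ is positive
definite on $\ker q=\ker p$ at the points of~$K$. Consequently the compact
set
\[
\{(x,\xi,v):\ |\xi|=|v|=1,\ \ qv=0,\ \ \re\w{(H_Tq)v,v}\le0\}
\]
has a projection disjoint from $K$. Choose $r\ge0$ homogeneous of
degree~$0$, positive on this projection and zero near $K$. By compactness
there are $\varrho,c>0$ such that
\begin{equation}\label{pos}
a=\re H_Tq+\varrho\bigl(|\xi|^{-2}q^*q+r\id_N\bigr)\ge c
\qquad\text{on }T^*X\setminus0,
\end{equation}
for $a$ is homogeneous of degree $0$ by \eqref{weight}.

Let $\mathcal M$, $Y$ and $R$ be operators with principal symbols $M$,
$\varrho|\xi|^{-2}q^*$ and $\varrho r$, with $R$ of order $-\infty$
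near~$K$. The sharp G\aa rding inequality gives $\im\mathcal MP\ge-C_0$.
Fix $\gamma$ so that $\gamma c>C_0+1$. Let
$E\in\Psi^{\gamma\kappa}_{cl}$ be scalar with principal symbol
$e^{\gamma T}$, let $E'$ be a parametrix of $E$, and put
\[
G=(1+i\gamma Y)E'\mathcal M .
\]
This operator has order $s=1-m-\gamma\kappa$, and its principal symbol
$e^{-\gamma T}M$ is invertible on~$K$. Since $E$ is scalar,
$E'[\mathcal MP,E]$ has order~$0$ and principal symbol $i\gamma H_Tq$.
Hence
\[
GPE+i\gamma R=\mathcal MP+iA,
\]
where $A\in\Psi^0_{cl}$ and $\re A$ has principal symbol $\gamma a$. By
\eqref{pos} we can write $\re A-C_0-1=S^*S-Z$ with
$Z=Z^*\in\Psi^{-\infty}$. The operator
\[
L=GPE+i\gamma R+iZ
\]
then satisfies $\im L=\im\mathcal MP+C_0+1+S^*S\ge1$, which is
\eqref{diss}.

It follows that $\mn v\le\mn{L^*v}$ for $v\in C^\infty$. By the
Hahn--Banach theorem, $Lv=g$ has a solution $v\in L^2$ for every
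$g\in L^2$. Given $f\in H_{(s)}$, take $g=Gf$ and
$u=Ev\in H_{(s+m-1)}$. Then
\[
G(Pu-f)=-i\gamma Rv-iZv
\]
has no wave front set in $K$. Since $G$ is elliptic there, we obtain
\eqref{solv}. When $\kappa=0$ this is the case $s=1-m$, and the other
values of $s$ follow by conjugating $P$ with a power of $1-\Delta$, which
does not change $p$.
\end{proof}

\section{Subellipticity of Systems}

We denote by $\lambda(F)$ the smallest eigenvalue of a Hermitian matrix
$F$. The following definition collects Definitions~3.11 and~3.16
in~\cite{de:sub}.

\begin{defn}\label{findef}
The symbol $p$ is of {\em finite type} $\mu$ at $w_0$ if in a
neighborhood $\omega$ of $w_0$ there are a $C^\infty$ hypersurface
$\Sigma\ni w_0$, a real vector field $V$ transversal to $\Sigma$ and an
invertible $C^\infty$ matrix $M$, such that $Q=Mp$ has the following
properties.
\begin{enumerate}
\item[(i)] $\im Q\ge0$, and $\re\w{(VQ)v,v}\ge c|v|^2-C|Qv|^2$ for all
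$v\in\bc^N$, with $c>0$.
\item[(ii)] There is a $Q$ invariant $C^\infty$ subbundle $\mathcal V$ of
$\bc^N$ with $\mathcal V(w_0)=\ker Q^N(w_0)$, such that $\re\w{Qv,v}=0$
for $v\in\mathcal V(w)$ when $w\in\Sigma$ is near $w_0$.
\item[(iii)] On each bicharacteristic of $\Sigma$, the set of points in
$\omega$ where $\lambda(\im Q)\le\delta$ has arc length at most
$C\delta^\mu$, for $0<\delta\le1$.
\end{enumerate}
For the operator $P$ this is required at the point on the ray through
$w_0$ where $|\xi|=1$.
\end{defn}

We first put such a symbol in a normal form. The block decomposition is
the one in \cite[Examples~3.14 and~3.18]{de:sub}.

\begin{lem}\label{nflem}
Let $p$ be of finite type $\mu$ at $w_0$. Near $w_0$ there are invertible
$C^\infty$ matrices $A$ and $B$, a real function $\tau$ and a matrix
$F\ge0$ such that
\begin{equation}\label{nf}
ApB=\tau\id_N+iF .
\end{equation}
Moreover, $w_0$ has an open neighborhood $\Gamma$ which is a box
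$I\times J$ in coordinates $(t,z)$, with $H_\tau=\partial_t$ and
\begin{equation}\label{sublevel}
\bigl|\{t\in I:\ \lambda(F(t,z))\le\delta\}\bigr|\le C\delta^\mu,
\qquad z\in J,\quad0<\delta\le1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\tau$ be a defining function of $\Sigma$ with $V\tau>0$. Let the
columns of $E_1$ and $E_2$ be orthonormal frames of $\mathcal V$ and
$\mathcal V^\perp$, and put $Q_{jk}=E_j^*QE_k$. By (ii) we have
$Q_{21}=0$, $Q_{22}(w_0)$ is invertible, and $\re Q_{11}=\tau S$ with a
Hermitian $C^\infty$ matrix $S$. The matrix $Q_{11}(w_0)$ is nilpotent
and skew-Hermitian, hence zero. Thus $QE_1=0$ at $w_0$. Since
$\im Q\ge0$, this implies $(\im Q)E_1=0$, and so $Q^*E_1=0$ at $w_0$.
Leibniz' rule and (i) now give
\[
(V\tau)S=\re VQ_{11}=E_1^*(\re VQ)E_1>0\qquad\text{at }w_0 .
\]
Replacing $E_1$ by $E_1S^{-1/2}$ and putting $B=(E_1,E_2)$, we obtain
\[
B^*QB=\begin{pmatrix}\tau+iF_1&Q_{12}\\0&Q_{22}\end{pmatrix},
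\qquad F_1=E_1^*(\im Q)E_1 .
\]
Invertible row operations replace $Q_{12}$ by $0$ and $Q_{22}$ by
$(\tau+i)\id$. This gives $\tau+iF_0$ with
$F_0=\operatorname{diag}(F_1,\id)$. One more multiplication from the
left, by the invertible matrix $1+i\tau+F_0$, gives \eqref{nf} with
$F=F_0+F_0^2+\tau^2$. In particular,
\begin{equation}\label{lower}
F\ge\tau^2\qquad\text{and}\qquad\lambda(F)\ge c\,\lambda(\im Q).
\end{equation}

Since $H_\tau\ne0$ and $H_\tau\tau=0$, there are coordinates
$(t,z)=(t,\tau,y)$ vanishing at $w_0$ in which $H_\tau=\partial_t$. They
need not be symplectic. For $|v|=1$ let $\phi(\tau)=\w{F(t,\tau,y)v,v}$.
In a small box, Taylor's formula and $\phi(\tau)\ge\tau^2$ give
\[
\phi(0)\le\phi(0)+\phi(2\tau)\le2\phi(\tau)+C\tau^2\le C'\phi(\tau).
\]
By \eqref{lower} we get
$\lambda(F(t,\tau,y))\ge c'\lambda(\im Q(t,0,y))$. The lines
$t\mapsto(t,0,y)$ are bicharacteristics of $\Sigma$, so \eqref{sublevel}
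follows from (iii).
\end{proof}

\begin{thm}\label{subthm}
Let $P\in\Psi^m_{cl}(X)$ be an $N\times N$ system of finite type $\mu>0$
at $w_0\in T^*X\setminus0$, and put $\theta=1/(\mu+1)$. If
$u\in\mathcal D'(X,\bc^N)$ and $Pu\in H_{(s)}$ at $w_0$, then
$u\in H_{(s+m-\theta)}$ at $w_0$.
\end{thm}

We work in a coordinate patch, so that $w=(x,\xi)\in\br^{2n}$. For
$0<h\le1$ the wave packet transform
\[
Wu(x,\xi)=(2\pi h)^{-n/2}(\pi h)^{-n/4}
\int e^{i(x-y)\cdot\xi/h-|x-y|^2/2h}u(y)\,dy
\]
is an isometry from $L^2(\br^n)$ into $L^2(\br^{2n})$, and it maps
$\mathcal S$ into $\mathcal S$. We put $a^\wick=W^*aW$ and recall the
following facts, see \cite[Section~2.4]{le:book} and
\cite[Chapters~4 and~13]{zw}. The projection $\Pi=WW^*$ has a scalar
kernel with absolute value $g(w-w')$, where
\begin{equation}\label{gauss}
g(w)=(2\pi h)^{-n}e^{-|w|^2/4h},\qquad\int g\,dw=2^n,\qquad
\int|w|^2g\,dw=O(h).
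\end{equation}
The semiclassical Weyl symbol of $a^\wick$ is the convolution of $a$ with
$(\pi h)^{-n}e^{-|w|^2/h}$. Thus $\ell^\wick=\ell(x,hD)$ when $\ell$ is
affine, and for matrices $a,b\in C_0^\infty(\br^{2n})$ we have
\begin{equation}\label{calc}
a^\wick=a(x,hD)+O(h),\qquad a^\wick b^\wick=(ab)^\wick+O(h)
\end{equation}
in the $L^2$ operator norm. The next lemma is the main step.

\begin{lem}\label{denslem}
Let $q=\tau\id_N+iF\in C_0^\infty(\br^{2n})$ with $\tau$ real and
$F\ge0$. If $v\in\mathcal S(\br^n,\bc^N)$ and $U=Wv$, then
\begin{equation}\label{dens}
\int\w{FU,U}\,dw+h\int\bigl|H_\tau|U|^2\bigr|\,dw
\le C\bigl(\mn{q^\wick v}\,\mn v+h\mn v^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
The first integral is
$\mathcal E=\im(q^\wick v,v)\le\mn{q^\wick v}\,\mn v$. To estimate the
second, we note that differentiation under the integral sign gives
\[
W(hD_jv)=hD_{x_j}U,\qquad W(y_jv)=(x_j-hD_{\xi_j})U .
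\]
For real affine $\ell$, it follows that $\Pi(\ell U)=W\ell(y,hD)v$ is the
sum of $-ihH_\ell U$ and a real multiple of $U$. Hence we have the
pointwise identity
\begin{equation}\label{affine}
\im\w{\Pi(\ell U),U}=-\tfrac h2H_\ell|U|^2 .
\end{equation}
Fix $w$, let $\ell$ be the first order Taylor polynomial of $\tau$ at
$w$, and write
\[
Wq^\wick v=\Pi(\ell U)+\Pi((\tau-\ell)U)+i\Pi(FU).
\]
We take the scalar product with $U$ at the point $w$, where
$H_\ell=H_\tau$. Then \eqref{affine} gives
\begin{align*}
\tfrac h2\bigl|H_\tau|U|^2(w)\bigr|\le{}&|Wq^\wick v(w)|\,|U(w)|\\
&+C\int g(w-w')\,|w-w'|^2\,|U(w')|\,|U(w)|\,dw'\\
&+\int g(w-w')\,\bigl|\w{F(w')U(w'),U(w)}\bigr|\,dw' .
\end{align*}
Now integrate in $w$. The first term on the right contributes at most
$\mn{q^\wick v}\,\mn v$, and the second at most $Ch\mn v^2$ by
\eqref{gauss}. Since $F\ge0$, we have
\[
2\bigl|\w{F(w')U(w'),U(w)}\bigr|
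\le\w{F(w')U(w'),U(w')}+\w{F(w')U(w),U(w)},
\]
so the third term contributes at most
\[
2^{n-1}\mathcal E+\tfrac12\int\w{(g*F)U,U}\,dw .
\]
Because $g$ is even, Taylor's formula gives $g*F=2^nF+O(h)$. The last
expression is therefore at most $2^n\mathcal E+Ch\mn v^2$, which proves
\eqref{dens}.
\end{proof}

\begin{prop}\label{estprop}
Let $p$ be of finite type $\mu>0$ at $w_0$, and let $\Gamma$ be a
sufficiently small box as in Lemma~\ref{nflem}. For scalar
$\chi\in C_0^\infty(\Gamma)$ we have
\begin{equation}\label{est}
h^\theta\mn{\chi^\wick u}\le C\bigl(\mn{(\chi p)^\wick u}+h\mn u\bigr),
\qquad u\in L^2,\quad0<h\le1 .
\end{equation}
\end{prop}

\begin{proof}
After multiplying $A$, $B$, $\tau$ and $F$ by non-negative cutoff
functions equal to $1$ near $\overline\Gamma$, we may assume that they
belong to $C_0^\infty(\br^{2n})$. Put $q=\tau\id_N+iF$ and
$v=(\chi B^{-1})^\wick u$. Then $v\in\mathcal S$ and $\mn v\le C\mn u$.
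By \eqref{nf} and \eqref{calc},
\[
\chi^\wick u=B^\wick v+O(h\mn u),\qquad
q^\wick v=A^\wick(\chi p)^\wick u+O(h\mn u).
\]
So it suffices to show that $\delta\mn v\le C\Lambda$, where
$\delta=h^\theta$ and $\Lambda=\mn{q^\wick v}+h\mn u$.

Let $U=Wv$ and $\rho=|U|^2$. On each line $I\times\{z\}$ we have
$\sup_I\rho\le C\int_I(\rho+|\partial_t\rho|)\,dt$. Splitting $I$
according to whether $\lambda(F)>\delta$ or not, we find from
\eqref{sublevel} that
\[
\delta\int_I\rho\,dt\le\int_I\w{FU,U}\,dt
+C\delta^{1+\mu}\int_I\bigl(\rho+|\partial_t\rho|\bigr)\,dt .
\]
Here $\delta^{1+\mu}=h$, $\partial_t=H_\tau$, and $dt\,dz$ is comparable
to $dw$. Integration in $z$ and Lemma~\ref{denslem} therefore give
\[
\delta\int_\Gamma\rho\,dw\le C\Lambda\mn v .
\]
Outside $\Gamma$ we use that $U=\Pi(\chi B^{-1}Wu)$. For $w\notin\Gamma$
and $w'\in\supp\chi$ we have $g(w-w')\le C|w-w'|^2g(w-w')$. By
\eqref{gauss}, the integral of $\rho$ outside $\Gamma$ is then at most
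$Ch^2\mn u^2\le C\Lambda^2$. Since $\int\rho\,dw=\mn v^2$, we conclude
that $(\delta\mn v)^2\le C\Lambda\,\delta\mn v+C\Lambda^2$, and so
$\delta\mn v\le C'\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subthm}]
We may assume that $w_0=(x_0,\xi_0)$ with $|\xi_0|=1$, and that $u$ and
the kernel of $P$ have compact support in the coordinate patch. For
$\alpha\in C_0^\infty(\br^n\setminus0)$ and $\beta\in C_0^\infty(\br^n)$
put $\chi(x,\xi)=\beta(x)\alpha(\xi)$ and $\chi_h=\alpha(hD)\beta(x)$.
Plancherel's formula gives
\begin{equation}\label{lp}
\int_0^1h^{-2r}\mn{\chi_hu}^2\,\frac{dh}h
=(2\pi)^{-n}\int k_r(\xi)\,|\widehat{\beta u}(\xi)|^2\,d\xi ,
\end{equation}
where $k_r(\xi)=\int_0^1h^{-2r}|\alpha(h\xi)|^2\,dh/h$. For large $|\xi|$
this function is homogeneous of degree $2r$, and it is positive precisely
in the cone generated by $\{\alpha\ne0\}$. Thus \eqref{lp} is finite if
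$u\in H_{(r)}$ at $w_0$ and $\supp\chi$ is close enough to $w_0$.
Conversely, if \eqref{lp} is finite and $\chi(w_0)\ne0$, then
$u\in H_{(r)}$ at $w_0$.

Assume that $u\in H_{(r)}$ at $w_0$, which is true for some $r$. Choose
two such product cutoffs $\chi$ and $\psi$, supported in a small
neighborhood of $w_0$ in $\Gamma$, with $\chi(w_0)\ne0$ and $\psi=1$ near
$\supp\chi$. The calculus and \eqref{calc} give
\[
\chi_h=\chi^\wick+O(h),\qquad h^m\chi_hP=(\chi p)^\wick+O(h)
\]
in the $L^2$ operator norm. Also, $\chi_h(1-\psi_h)u$ and
$\chi_hP(1-\psi_h)u$ are $O(h^\infty)$ in $L^2$. Applying \eqref{est} to
$\psi_hu$, we obtain
\[
h^\theta\mn{\chi_hu}\le C\bigl(h^m\mn{\chi_hPu}+h\mn{\psi_hu}\bigr)
+O(h^\infty).
\]
Put $r'=\min(s+m,r+1)-\theta$. Multiply by $h^{-r'-\theta}$, square, and
integrate with respect to $dh/h$. The right-hand side gives a finite
integral, since $Pu\in H_{(s)}$ and $u\in H_{(r)}$ at $w_0$. Hence
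$u\in H_{(r')}$ at $w_0$. As $\theta<1$, we reach $r'=s+m-\theta$ after
finitely many repetitions.
\end{proof}

\end{document}
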